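\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{z}{Remark}
\newtheorem{lem}{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\La}{\Lambda}
\newcommand{\dist}{\operatorname{dist}}

\title{Degree-independent stability of paraunitary and manifold-valued
trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1986 Pressley and Segal showed that polynomial loops are dense in the loop
group of a compact semisimple Lie group. We prove a stability theorem for such
polynomials. A trigonometric polynomial of degree $n$ whose values lie within
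$\ve$ of the group is within $C\ve$ of a polynomial of degree $Cn$ whose values
lie exactly in the group, and $C$ depends neither on $n$ nor on $\ve$. Hence
the constraint changes the best approximation of every continuous loop only by
constant factors in the degree and in the error. The same holds for a compact
homogeneous submanifold of a Euclidean space if and only if its fundamental
group is finite.
\end{abstract}

\section{Introduction}
\label{intr}

Trigonometric polynomials are often required to satisfy a nonlinear identity
exactly. The polyphase matrix of an orthogonal filter bank is paraunitary, that
is, unitary at every point of the circle. The polyphase vector of an orthogonal
wavelet mask lies on a sphere \cite{V}. Linear methods of approximation destroy
these identities. This leads to the problem
\begin{equation}
\label{prob}
\begin{array}{c}
\mbox{\textit{to compare the approximation of a function by polynomials with values}}\\
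\mbox{\textit{in a manifold $M$ and its approximation by arbitrary polynomials.}}
\end{array}
\end{equation}
Here $M$ is an orbit of a compact connected group of rotations (see section
\ref{note}). Spheres, compact connected matrix groups, and Stiefel, Grassmann
and flag manifolds are of this kind. Problem (\ref{prob}) is closely tied to a
question of stability: if a polynomial almost takes its values in $M$, how far
is it from a polynomial of comparable degree that does so exactly?

Pressley and Segal \cite[\S3.5]{PS} prove the density of polynomial loops in a
compact semisimple group. Lawton \cite{La} studies such approximation together
with interpolation conditions and applies it to conjugate quadrature filters.
The question of the correct rate is raised by Oswald and Shingel \cite{OS1}.
For $SU(N)$-valued functions of H\"older smoothness $\alpha>1/2$ they obtain
the error $O(n^{-\alpha/(1+\alpha)})$. Later, using splitting methods of higher
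order, they reach $O(n^{-\alpha+\delta})$ for $\alpha>1$ and any $\delta>0$
\cite{OS2}. Shingel \cite{S} treats the group $SO(N)$.

These estimates concern classes of smooth functions. Even with the optimal
exponent they would not settle (\ref{prob}) for an individual function, and
they say little about stability. Indeed, if a polynomial of degree $n$ is
$\ve$-close to $M$, then the $k$th derivative of its projection onto $M$ is in
general of size $n^k$. So a Jackson estimate of order $k$ corrects it only at
the degree $n\ve^{-1/k}$. The standard devices do not settle the problem
either. The orthogonalized matrix $P(P^*P)^{-1/2}$ is usually not a polynomial.
The Fej\'er--Riesz completion used in quantum signal processing \cite{Ha} adds
new components and thus changes $M$.

We solve problem (\ref{prob}), up to the values of the constants, for all
homogeneous manifolds (see Theorem \ref{main}). If the fundamental group of $M$
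is finite, then a polynomial of degree $n$ that is $\ve$-close to $M$ can be
corrected at the degree $Cn$ with the error $C\ve$. Consequently the
constrained and the ordinary best approximations satisfy
\begin{equation}
\label{leb}
E_{Cn}(f,M)\leq C E_n(f)
\end{equation}
for all $n$ and all continuous periodic $f$ with values in $M$, where $C$
depends only on $M$. If the fundamental group is infinite, then even the
density fails. Inequality (\ref{leb}) transfers every direct theorem of the
linear theory, at any speed of convergence, to the constrained one. In
particular it removes the loss in the estimates of \cite{OS1}, \cite{OS2},
\cite{S}. We also find the order of the distance from a given filter bank to
the orthogonal ones (Theorem \ref{bank}), approximate time-dependent lattice
evolutions by exactly unitary operators of finite range (Theorem \ref{evol}),
and extend the stability theorem to entire functions of exponential type
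(Theorem \ref{entire}).

Several known ideas enter the proof. The passage from complex loops to unitary
ones is the Iwasawa decomposition of \cite[Chapter 8]{PS}. Factorizations into
fundamental subgroups $SL_2$ are studied algebraically in \cite{VK}, and
factorizations of holomorphic matrices into unipotent ones in \cite{IK}. We
need factors with polynomial bounds, and to get them we perturb a loop by a sum
of Gaussians, in the spirit of Donaldson's quantitative transversality
\cite{D2}.

\section{Notations and auxiliary results}
\label{note}

We write $|\cdot|$ for the Hermitian norm of a vector and for the operator norm
of a matrix, and $\|f\|$ for the essential supremum of $|f|$ on $\R$. Periodic
means $2\pi$-periodic. The complex variable is $t=x+iy$, and $z:=e^{it}$. Let
$\T_n$ be the set of trigonometric polynomials of degree at most $n$ with
scalar, vector or matrix coefficients. By the maximum principle,
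\begin{equation}
\label{growth}
|P(t)|\leq \|P\|e^{n|y|},\qquad P\in\T_n.
\end{equation}

\texttt{A homogeneous manifold} is an orbit $M=Gv$, where $G\subset SO(D)$ is a
compact connected group and $v\in\R^D$. Complex spaces are regarded as real
ones. The group $G$ is itself such a manifold, namely the orbit of the identity
matrix in $\R^{D\times D}$. In this case we measure distances in the operator
norm, which affects only the constants.

For a compact group $H\subset O(D)$ let $H_\C\subset O(D,\C)$ be its
complexification. It is a closed algebraic subset of $\C^{D\times D}$, and
$|g^{-1}|=|g^T|=|g|$ for $g\in H_\C$. Since $v$ is real, it is a vector of
minimal length in $M_\C:=G_\C v$. Therefore $M_\C$ is a smooth closed algebraic
subset of $\C^D$, and the stabilizer of $v$ in $G_\C$ is the complexification
of its stabilizer in $G$ (see \cite{KN}).

Let $\T_n(M)$ be the set of all $Q\in\T_n$ with $Q(\R)\subset M$.
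\texttt{The best approximations} of a periodic function $f:\R\to\R^D$ are
$$
E_n(f):=\inf_{P\in\T_n(\R^D)}\|f-P\|,\qquad
E_n(f,M):=\inf_{Q\in\T_n(M)}\|f-Q\|.
$$
\texttt{The defect} of a function $P:\R\to\R^D$ is
$\Delta(P):=\sup_{x\in\R}\dist(P(x),M)$.

Let $\sigma_m$ be the Fej\'er mean, with the multiplier $(1-|k|/m)_+$.
\texttt{The de la Vall\'ee Poussin mean} $V_m:=2\sigma_{2m}-\sigma_m$
reproduces $\T_m$ and takes values in $\T_{2m}$. We split
$$
V_{2m}-V_m=W_m^++W_m^-
$$
into the parts with frequencies in $[m,4m]$ and in $[-4m,-m]$. The multiplier
of $W_m^{\pm}$ is a sum of two shifts of the Fej\'er multiplier with the
coefficients $1$ and $1/2$. Hence
\begin{equation}
\label{norms}
\|V_mf\|\leq 3\|f\|,\qquad \|W_m^{\pm}f\|\leq \tfrac32\|f\|.
\end{equation}

We use four published results. In the first two, $\Omega$ is the unit disc or,
by a conformal mapping, a horizontal strip.

\begin{prop}[the corona theorem, {\cite[Chapter VIII]{G}}]
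\label{corona}
There are absolute constants $C,\kappa\geq1$ with the following property. If
$F_1,F_2$ are holomorphic in $\Omega$, $|F_j|\leq1$ and
$|F_1|+|F_2|\geq\delta>0$, then $F_1\xi_1+F_2\xi_2=1$ for some holomorphic
functions with $|\xi_j|\leq C\delta^{-\kappa}$.
\end{prop}

\begin{prop}[\cite{WM}]
\label{wm}
Let $b$ be a measurable square matrix function on $\partial\Omega$ with $b$ and
$b^{-1}$ bounded. Then $b^*b=\Phi^*\Phi$ almost everywhere, where $\Phi$ and
$\Phi^{-1}$ are bounded and holomorphic in $\Omega$.
\end{prop}

\begin{prop}
\label{alg}
Let $Z\neq\emptyset$ be the zero set of a real polynomial $F$ on $\R^k$.

{\rm (a)} {\rm\cite[Lemma 2]{Ho}} There are $C,\mu>0$ such that
$\dist(\xi,Z)^{\mu}\leq C(1+|\xi|)^C|F(\xi)|$ for all $\xi\in\R^k$.

{\rm (b)} {\rm\cite[Chapter 5]{YC}} There is $C$ such that for
$0<\delta\leq R$ the set $Z\cap\{|\xi|\leq R\}$ can be covered by
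$C(R/\delta)^{\dim Z}$ balls of radius $\delta$.

{\rm (c)} {\rm\cite[\S2.6]{BCR}} A semialgebraic function on $Z$ that is
bounded on bounded sets is majorized by $C(1+|\xi|)^C$ for some $C$.
\end{prop}

\begin{prop}[the Lov\'asz local lemma, {\cite[Chapter 5]{AS}}]
\label{lll}
Consider finitely many events, each determined by some members of a family of
independent random variables. Suppose that each event has probability at most
$p$ and shares variables with at most $d$ other events. If $ep(d+1)\leq1$, then
with positive probability none of the events occurs.
\end{prop}

The orbit map $G_\C\to M_\C$ is open, so the function
$\xi\mapsto\inf\{|g|:gv=\xi\}$ is locally bounded on $M_\C$. By Proposition
\ref{alg}(c),
\begin{equation}
\label{sect}
\mbox{every }\xi\in M_\C\mbox{ equals }gv\mbox{ with }g\in G_\C,\quad
|g|\leq C(1+|\xi|)^C.
\end{equation}

\section{Basic construction and conditions for a manifold}
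\label{basic}

The construction passes through two classes of functions.

\begin{defi}
Let $n\in\mathbb N$ and $L,A\geq1$. The class $\Hc(A)=\Hc_{n,L}(A)$ consists of
the periodic functions that are holomorphic and bounded by $e^{AL}$ in the
strip $|y|<L/(An)$. The class $\A_m$ consists of the functions $z^{-m}F(z)$,
where $F$ is bounded and holomorphic in the unit disc. We identify the latter
functions with their boundary values.
\end{defi}

Consider first the case $M=G$. Let $P\in\T_n$ have a small defect $\ve=e^{-L}$.
We project $P$ onto $G$ and obtain a loop $U\in\Hc(A)$ with values in $G_\C$.
Then we approximate $U$ within $\ve^2$ by a loop $R\in\A_{Cn}$ with values in
$G_\C$, and write
\begin{equation}
\label{iwa}
R=Q\Phi,
\end{equation}
where $Q$ has values in $G$ and $\Phi^{\pm1}$ are holomorphic in the disc. The
factor $Q$ turns out to be a polynomial of degree $Cn$. It need not be close to
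$P$, but $Q^{-1}U$ is within $\ve/2$ of a polynomial of degree $n/2$. So the
procedure can be repeated, and both the degrees and the errors form geometric
progressions. For a general $M$ we lift the loop to the group.

The main result is the following.

\begin{teo}
\label{main}
For a homogeneous manifold $M\subset\R^D$ the following statements are
equivalent.
\begin{enumerate}
\item The fundamental group of $M$ is finite.
\item There is an integer $C$ such that for every $n\geq0$ and every
$P\in\T_n(\R^D)$ one can find $Q\in\T_{Cn}(M)$ with
$$
\|P-Q\|\leq C\Delta(P).
$$
\item There is an integer $C$ such that $E_{Cn}(f,M)\leq CE_n(f)$ for every
$n\geq0$ and every continuous periodic $f:\R\to M$.
\item $E_n(f,M)\to0$ for every continuous periodic $f:\R\to M$.
\end{enumerate}
\end{teo}

Almost all the work lies in the next sufficient condition, which is proved in
sections \ref{cont}--\ref{orbits}.

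\begin{teo}
\label{semi}
If $G$ is semisimple, then statement 2 holds for $M=Gv$.
\end{teo}

\textbf{Proof of Theorem \ref{main}.}
Statement 2 implies 3 because $\Delta(P)\leq\|f-P\|$, and 3 implies 4 by the
Weierstrass theorem. We may assume that $M$ is not a point. Let $G'$ be the
commutator subgroup of $G$; it is compact, connected and semisimple. If $G'$ is
transitive on $M$, then $\pi_1(M)$ is finite by the homotopy exact sequence,
and 2 holds by Theorem \ref{semi}. So all four statements are true.

Suppose that $G'$ is not transitive, and let $H$ be the stabilizer of $v$. Then
$G/(G'H)$ is a nontrivial torus. Hence $G$ has a nontrivial character $\chi$
equal to $1$ on $H$, and we regard $\chi$ as a function on $M$. It has a
nonzero winding number along the orbit of some circle subgroup, so $\pi_1(M)$
is infinite.

Take a polynomial $p$ on $\R^D$ with $|p-\chi|\leq1/2$ on $M$, and put
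$\tilde p(\xi):=\int_G\overline{\chi(g)}p(g\xi)\,dg$. Then $\tilde p(v)\neq0$
and $\tilde p=\tilde p(v)\chi$ on $M$. Thus for $Q\in\T_n(M)$ the function
$\chi\circ Q$ is a unimodular trigonometric polynomial, that is, a monomial
$ce^{ikx}$. These monomials form a closed set, which does not contain
$e^{i\cos x}$. But $e^{i\cos x}=\chi(e^{X\cos x}v)$ for a suitable element $X$
of the Lie algebra of $G$. So all four statements are false. $\Box$

\begin{z}
{\rm The error in statement 2 has the best possible order, since
$\|P-Q\|\geq\Delta(P)$. The degree cannot be kept below $2n$. Indeed, let $\xi$
be a unit tangent vector at $v$ and $P=v+\delta\xi\cos nx$. Then
$\Delta(P)=O(\delta^2)$. If $Q(\R)\subset M$ and $\|Q-P\|=O(\delta^2)$, then
$|Q|=|v|$ gives
$\langle Q-v,v\rangle=-\frac12\delta^2\cos^2nx+O(\delta^3)$. So $Q$ contains
the frequency $2n$ when $\delta$ is small.}
\end{z}

In sections \ref{cont}--\ref{orbits} the group $G$ is semisimple. The letter
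$C$ denotes various constants, which are integers when they occur in degrees.
They may depend on $G$, $v$ and the parameter $A$, but not on the functions or
on $n$, $L$, $m$, $\rho$, $\La$. We always have $\La\geq2$, so constant factors
can be absorbed into $\La^C$.

\section{Holomorphic continuation of polynomials with a small defect}
\label{cont}

\begin{lem}
\label{vp}
Let $f$ be periodic, holomorphic and bounded by $\La$ in the strip $|y|<\rho$.
If $y_0\geq0$ and $m(\rho-y_0)\geq1$, then
$|f-V_mf|\leq5\La e^{-m(\rho-y_0)}$ for $|y|\leq y_0$.
\end{lem}

\textbf{Proof.}
By (\ref{norms}), $|W_k^{\pm}f|\leq3\La/2$ on every horizontal line in the
strip. The frequencies of $W_k^+f$ are at least $k$, and those of $W_k^-f$ are
at most $-k$. So the maximum principle gives
$|W_k^{\pm}f|\leq\frac32\La e^{-k(\rho-y_0)}$ for $|y|\leq y_0$. It remains to
sum over $k=m,2m,4m,\dots$ $\Box$

In particular, there is $C=C(A)$ such that
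\begin{equation}
\label{trunc}
\|f-V_{Cn}f\|\leq e^{-2L},\qquad f\in\Hc_{n,L}(A).
\end{equation}

\begin{lem}
\label{proj}
There are $\ve_0\in(0,1/e)$ and $A\geq1$, depending only on $G$ and $v$, with
the following property. Let $n\geq1$, $P\in\T_n(\R^D)$ and
$\Delta(P)\leq\ve=e^{-L}\leq\ve_0$. Then there is $u\in\Hc_{n,L}(A)$ with
values in $M_\C$ such that $u(\R)\subset M$ and $\|u-P\|\leq A\ve$.
\end{lem}

\textbf{Proof.}
Call $\xi'\in M_\C$ a foot of $\xi\in\C^D$ if $\xi-\xi'$ is orthogonal to the
tangent space of $M_\C$ at $\xi'$ with respect to the standard bilinear form.
This relation is invariant under $G_\C$. The form is nondegenerate on the
tangent space at $v$. By the implicit function theorem, there is $r_0>0$ such
that every $\xi$ close enough to $v$ has exactly one foot $\pi(\xi)$ in the
$r_0$-neighbourhood of $v$. The map $\pi$ is holomorphic and
$|\pi(\xi)-v|\leq C|\xi-v|$. For real $\xi$ it gives the nearest point of $M$.

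Let $M_\C$ be the set of common zeros of polynomials $p_j$ of degree at most
$d$. Then $p_j\circ P\in\T_{dn}$ and $\|p_j\circ P\|\leq C\ve$. By
(\ref{growth}), for $|y|\leq cL/n$ we have
$$
|P(t)|\leq C\ve^{-c},\qquad |p_j(P(t))|\leq C\ve^{1-dc}.
$$
Apply Proposition \ref{alg}(a) to $\sum|p_j|^2$, put $\alpha:=1/\mu$, and use
(\ref{sect}). If $c$ and then $\ve_0$ are chosen small, then for each such $t$
there is $g\in G_\C$ with
$$
|P(t)-gv|< C\ve^{\alpha},\qquad |g|=|g^{-1}|\leq\ve^{-\alpha/4}.
$$
Put $u(t):=g\pi(g^{-1}P(t))$. This is a foot of $P(t)$, and
$|u(t)-P(t)|\leq C\ve^{\alpha/2}$. For small $\ve_0$ it is the only foot of
$P(t)$ in the ball of radius $r_0\ve^{\alpha/4}/2$ about $P(t)$, because
$g^{-1}$ maps this ball into the $r_0$-neighbourhood of $v$. Therefore $u(t)$
does not depend on the choice of $g$, and $u$ is periodic. The same $g$ serves
for all points near $t$, so $u$ is holomorphic. Also $|u|\leq C\ve^{-c}$. For
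real $t$ the nearest point of $M$ is a foot of $P(t)$ lying in the above ball
(we may assume $\alpha\leq1$), so it equals $u(t)$. $\Box$

\section{Factorization of holomorphic loops}
\label{fact}

In this section $G$ is simply connected, of dimension $q$ and rank $r$. We
recall some standard facts about generalized minors (see \cite{FZ}). Let
$B_{\pm}$ be opposite Borel subgroups of $G_\C$ with unipotent radicals
$N_{\pm}$. Let $\iota_i:SL_2(\C)\to G_\C$, $1\leq i\leq r$, be the
homomorphisms attached to the simple roots, and let $s_i$ be the simple
reflections. Take a highest vector $v_i$ of the representation with the
fundamental weight $\omega_i$. It is fixed by $\iota_j(SL_2)$ for $j\neq i$.
Under $\iota_i(SL_2)$ it generates the standard representation, with the
standard basis $v_i,v_i'$. Let $\lambda_i$ be the linear functional equal to
$1$ at $v_i$ and to $0$ on the other weight spaces. The functions
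$$
a_i(g):=\lambda_i(gv_i),\qquad b_i(g):=\lambda_i(gv_i')
$$
are polynomials in the entries of $g$. For $h\in SL_2(\C)$ and $j\neq i$,
\begin{equation}
\label{action}
(a_i,b_i)(g\iota_i(h))=(a_i,b_i)(g)\,h,\qquad a_j(g\iota_i(h))=a_j(g).
\end{equation}

The group $G_\C$ is the union of the cells $B_-wB_+$, where $w$ runs over the
Weyl group. The codimension of a cell is the length of $w$. On this cell $a_j$
has no zeros if $w\omega_j=\omega_j$, and vanishes identically otherwise. This
has three consequences.

(i) The set $Z\subset G_\C$ where at least two of the $a_i$ vanish does not
meet the cells with $w=1,s_1,\dots,s_r$. So its complex codimension is at least
$2$. It is empty if $r=1$.

(ii) If $a_j(g)\neq0$ for all $j\neq i$, then $w\in\{1,s_i\}$, so
$g\in B_-\iota_i(SL_2)B_+$. The group $B_+$ preserves the plane spanned by
$v_i,v_i'$, and $B_-$ multiplies $\lambda_i$ by nonzero scalars. Hence
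$(a_i,b_i)(g)\neq0$. By the Nullstellensatz, a power of $\prod_{j\neq i}a_j$
lies in the ideal of $\C[G_\C]$ generated by $a_i$ and $b_i$.

(iii) The set where all the $a_i$ equal $1$ is $N_-N_+$. Its elements are
products of factors $\exp(u_{\alpha}X_{\alpha})$ in a fixed order. Here the
$X_{\alpha}$ are root vectors, and the $u_{\alpha}$ are polynomials in the
entries of the product.

Fix a basis $X_1,\dots,X_q$ of the Lie algebra of $G_\C$ consisting of
nilpotent elements, and put
$$
\gamma(\zeta):=\exp(\zeta^{(1)}X_1)\cdots\exp(\zeta^{(q)}X_q),\qquad
\zeta\in\C^q.
$$
The map $\gamma$ is polynomial, and it is bi-Lipschitz on some ball
$|\zeta|\leq r_1\leq1$. For $\rho>0$ put
\begin{equation}
\label{grid}
J:=\lceil16\pi/\rho\rceil,\qquad x_k:=2\pi k/J,\quad k\in\Z.
\end{equation}
The step of this grid is at most $\rho/8$.

\begin{lem}
\label{general}
Let $U$ be a periodic holomorphic map of the strip $|y|<2\rho$ into $G_\C$ with
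$|U|\leq\La$. There is a periodic holomorphic map $\varphi$ of this strip into
the unit ball of $\C^q$ such that $Y:=U\gamma(\varphi)$ satisfies
\begin{equation}
\label{gp1}
|a_i(Y(t))|+|a_j(Y(t))|\geq\La^{-C}\qquad(i\neq j,\ |y|\leq\rho),
\end{equation}
\begin{equation}
\label{gp2}
|a_i(Y(x_k))|\geq\La^{-C}\qquad(1\leq i\leq r,\ k\in\Z).
\end{equation}
\end{lem}

\textbf{Proof.}
Rescale $t$ so that $\rho=1$. The period becomes an arbitrary number $\tau>0$,
and $J=\lceil8\tau\rceil$. The indices $k,l$ are taken modulo $J$. The
rectangles $\Pi_k:=\{|x-x_k|\leq1/8,\ |y|\leq1\}$ cover the strip $|y|\leq1$.
If $\tau\geq10$, then the step of the grid is at least $1/9$, and we put
$$
\psi_l(t):=\sum_{j\in\Z}\exp\bigl(-(t-x_l-j\tau)^2\bigr).
$$
If $\tau<10$, then $J\leq80$, and we put $\psi_l:=1$. In both cases
$\sum_l|\psi_l|\leq C_0$ for $|y|\leq2$ with an absolute constant $C_0$, and
$|\psi_k|\geq1/2$ on $\Pi_k$.

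Let $\zeta_l$ be independent random vectors, uniformly distributed in the ball
of radius $r_1/C_0$ in $\C^q$, and let $\varphi:=\sum_l\psi_l\zeta_l$. Fix
$\delta\in(0,1/2)$. Let $I_k$ be the set of $l$ for which $x_l$ is within
$C\log(1/\delta)$ of $x_k$ modulo $\tau$. We choose this $C$ so that
$\sum_{l\notin I_k}|\psi_l|\leq\delta^2$ on $\Pi_k$. Put
$$
\varphi_k:=\sum_{l\in I_k}\psi_l\zeta_l,\qquad Y_k:=U\gamma(\varphi_k).
$$
Then $|Y_k|\leq C\La$ for $|y|<2$. On $\Pi_k$ we have $|Y_k'|\leq C\La$ by
Cauchy's inequality, and $|Y-Y_k|\leq C\La\delta^2$.

Let $Z'\subset G_\C$ be the hypersurface $a_1\cdots a_r=0$. Define the $k$th
bad event by
$$
\min_{t\in\Pi_k}\dist(Y_k(t),Z)<\delta\quad\mbox{or}\quad
\dist(Y_k(x_k),Z')<\delta.
$$
Fix $t\in\Pi_k$. Since $|\psi_k(t)|\geq1/2$, the density of $\varphi_k(t)$ is
at most $C$. If $Y_k(t)$ lies in a given ball of radius $3\delta$, then
$\varphi_k(t)$ lies in a given set of diameter $C\La\delta$, because
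$|U^{-1}|\leq\La$. The probability of this is at most $C(\La\delta)^{2q}$. By
(i) and Proposition \ref{alg}(b),
$$
\Pr\{\dist(Y_k(t),Z)<2\delta\}\leq
C(\La/\delta)^{2q-4}(\La\delta)^{2q}\leq C\La^{4q}\delta^4.
$$
In the same way $\Pr\{\dist(Y_k(x_k),Z')<\delta\}\leq C\La^{4q}\delta^2$. The
rectangle $\Pi_k$ has a $\delta/(C\La)$-net of $C(\La/\delta)^2$ points. So the
probability of the $k$th bad event is at most $C\La^{4q+2}\delta^2$.

This event is determined by the $\zeta_l$ with $l\in I_k$, and it shares
variables with at most $C\log(1/\delta)$ other bad events. Take
$\delta=\La^{-C_1}$ with $C_1$ large. Then Proposition \ref{lll} applies, and
$|Y-Y_k|\leq\delta/2$ on $\Pi_k$. For a choice of the $\zeta_l$ that avoids all
bad events, $\dist(Y(t),Z)\geq\delta/2$ for $|y|\leq1$ and
$\dist(Y(x_k),Z')\geq\delta/2$.

Finally, let $F$ be the sum of the squared moduli of polynomials defining
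$G_\C$. Proposition \ref{alg}(a), applied to $F+|a_i|^2+|a_j|^2$ and to
$F+|a_i|^2$, gives (\ref{gp1}) and (\ref{gp2}). $\Box$

\begin{teo}
\label{factor}
Let $U$ and $\varphi$ be as in Lemma \ref{general}. Then for $|y|<\rho$
\begin{equation}
\label{prod}
U=\Bigl(\prod_{\alpha}\exp(u_{\alpha}X_{\alpha})\Bigr)\,
\iota_r(g_r)\cdots\iota_1(g_1)\,\gamma(\varphi)^{-1},
\end{equation}
where the scalar functions $u_{\alpha}$ and the $SL_2(\C)$-valued functions
$g_i$ are periodic, holomorphic and bounded by $\La^C$. The upper left entry of
each $g_i$ has modulus at least $\La^{-C}$ at all points $x_k$.
\end{teo}

\textbf{Proof.}
Starting from $Y^{(0)}:=Y$, we construct periodic holomorphic maps $Y^{(i)}$
bounded by $\La^C$ such that
$$
a_j(Y^{(i)})=1\quad(j\leq i),\qquad a_j(Y^{(i)})=a_j(Y)\quad(j>i).
$$
Suppose that $Y^{(i-1)}$ is constructed, and put
$(a,b):=(a_i,b_i)(Y^{(i-1)})$. Inequality (\ref{gp1}) holds for $Y^{(i-1)}$ as
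well. So at each point either $|a|\geq\La^{-C}$, or
$|a_j(Y^{(i-1)})|\geq\La^{-C}$ for all $j\neq i$. In the second case (ii) gives
$|a|+|b|\geq\La^{-C}$ with a larger $C$. Thus the last inequality holds in the
whole strip.

By Proposition \ref{corona}, $ad-bc=1$ for some holomorphic $c,d$ bounded by
$\La^C$. Average $c,d$ over the shifts by $2\pi,4\pi,\dots,2\pi N$ and pass to
a locally uniform limit along a subsequence $N\to\infty$. This gives periodic
solutions with the same bound. Put
$$
g_i:=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
Y^{(i)}:=Y^{(i-1)}\iota_i(g_i)^{-1}.
$$
By (\ref{action}), $Y^{(i)}$ has the required properties. Since $a=a_i(Y)$, the
lower bound at the points $x_k$ is (\ref{gp2}). It remains to apply (iii) to
$Y^{(r)}$. $\Box$

\section{Stability for the groups}
\label{groups}

The unipotent factors in (\ref{prod}) stay in the group when their parameters
are replaced by polynomials. The factors $g_i$ require more care.

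\begin{lem}
\label{sl2}
There is an absolute constant $C$ with the following property. Let
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be a periodic
holomorphic map of the strip $|y|<\rho$ into $SL_2(\C)$. Suppose that
$|g|\leq\La$ and that $|a(x_k)|\geq1/\La$ on the grid (\ref{grid}). If
$m\rho\geq C\log\La$, then there is a matrix $\tilde g\in\A_{Cm}$ with
$\det\tilde g=1$ and $\|g-\tilde g\|\leq e^{-m\rho/2}$.
\end{lem}

\textbf{Proof.}
Let $\hat a,\hat b,\hat c,\hat d$ be the entries of $V_mg$, and let
$\theta:=\det(V_mg)-1\in\T_{4m}$. These entries are bounded by $3\La$ in the
strip. By Lemma \ref{vp},
\begin{equation}
\label{s1}
\|g-V_mg\|+\|\theta\|\leq C\La^2e^{-m\rho},
\end{equation}
and $|g-V_mg|\leq1/(4\La)$ for $|y|\leq\rho/2$. Since $\det g=1$ implies
$|a|+|b|\geq1/\La$, we get
\begin{equation}
\label{s2}
|\hat a|+|\hat b|\geq\frac1{2\La}\quad(|y|\leq\rho/2),\qquad
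|\hat a(x_k)|\geq\frac1{2\La}.
\end{equation}

In the disc $|t-x_k|<\rho/2$ the function $\log(3\La/|\hat a|)$ is the sum of a
nonnegative harmonic function and the Green functions of the zeros of $\hat a$.
Its value at the centre is at most $C\log\La$. A zero in the concentric disc of
radius $\rho/4$ contributes at least $\log2$ to this value. The integral of
each summand over a segment in the smaller disc is at most $C\rho$ times its
value at the centre. This is seen directly for poles within $3\rho/8$ of the
centre, and follows from Harnack's inequality for the other summands. Hence,
for every interval $I$ of length $\rho$,
\begin{equation}
\label{s3}
\hat a\mbox{ has at most }C\log\La\mbox{ zeros with }x\in I,\ |y|\leq\rho/8,
\end{equation}
\begin{equation}
\label{s4}
\int_I\log\frac{3\La}{|\hat a(x+iy)|}\,dx\leq C\rho\log\La
\qquad(|y|\leq\rho/8).
\end{equation}

The polynomials $\hat a$ and $\hat b$ may have common zeros outside the strip,
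so we remove the distant zeros of $\hat a$. Put $\eta:=\rho/(24\kappa)$, where
$\kappa$ is from Proposition \ref{corona}. Choose $\nu\in\{2m,2m+1\}$ so that
the algebraic polynomial $z^{\nu}\hat a$ has an even number of zeros in the
disc $|z|\leq e^{-\eta}$. Let $\beta$ be the Blaschke product with these zeros,
and put
$$
F_1:=z^{\nu}\hat a/\beta,\qquad F_2:=z^{\nu}\hat b.
$$
Both functions are holomorphic and bounded by $3\La$ in the unit disc, and
$F_1\neq0$ at $z=0$. In the variable $t$ the Poisson--Jensen formula reads
$$
\log\frac{3\La}{|F_1|}=
\frac1{\pi}\int_{\R}\frac{y}{(x-x')^2+y^2}\log\frac{3\La}{|\hat a(x')|}\,dx'
+\sum_j\log\left|\frac{t-\bar t_j}{t-t_j}\right|,
$$
where $t_j$ runs over all zeros of $\hat a$ in the strip $0<y<\eta$. Let
$y\geq2\eta$. Then the $j$th term is at most
$8\eta y/((x-\operatorname{Re}t_j)^2+y^2)$. Split $\R$ into intervals of length
$\rho$. The sum of the maxima of $y/((x-x')^2+y^2)$ over these intervals is at
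most $C(1/y+1/\rho)\leq C/\rho$. So (\ref{s3}) and (\ref{s4}) give
$$
|F_1|\geq\La^{-C}\qquad(y\geq2\eta).
$$
For $0\leq y\leq2\eta$, (\ref{s2}) and $|\beta|\leq1$ give
$|F_1|+|F_2|\geq e^{-6m\eta}/(2\La)$. By Proposition \ref{corona}, in the unit
disc
$$
F_1\xi_1+F_2\xi_2=1,\qquad
|\xi_j|\leq\La^Ce^{6\kappa m\eta}=\La^Ce^{m\rho/4}.
$$
The matrix
$$
g':=\begin{pmatrix}
\hat a/\beta&\hat b\\
\hat c+\theta z^{\nu}\xi_2&\ \beta\hat d-\theta z^{\nu}\xi_1
\end{pmatrix}
$$
belongs to $\A_{3m}$, and
$\det g'=1+\theta-\theta(F_1\xi_1+F_2\xi_2)=1$.

It remains to compensate for $\beta$. This function has neither zeros nor poles
in the strip $|y|<\eta$, and its winding number is even. So it has a periodic
holomorphic square root $s$ there, with $|s|=1$ on $\R$. Put
$\Gamma:=\operatorname{diag}(s,1/s)$. By (\ref{s1}),
\begin{equation}
\label{s5}
\|g-\Gamma g'\Gamma\|\leq\La^Ce^{-3m\rho/4}.
\end{equation}
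The function $h:=\log(1/|\beta|)$ is harmonic for $|y|<\eta$ and odd in $y$.
For $y\geq0$ we have $0\leq h\leq\nu y+\log(3\La/|\hat a|)$, since
$|F_1|\leq3\La$. By (\ref{s4}), every segment of length $\rho$ on the line
$y=\eta/2$ contains a point where $h\leq Cm\rho$. By Harnack's inequality such
a bound holds on the whole line. By the maximum principle,
$|s^{\pm1}|\leq e^{Cm\rho}$ for $|y|\leq\eta/2$. Lemma \ref{vp} now shows that
$s$ and $1/s$ are approximated on $\R$ within $e^{-m\rho}$ by polynomials from
$\T_{Cm}$. Substitute these polynomials for $s$ and $1/s$ in Whitehead's
identity
$$
\Gamma=
\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1/s&1\end{pmatrix}
\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
We obtain $\tilde\Gamma\in\T_{Cm}$ with $\det\tilde\Gamma=1$ and
$\|\Gamma-\tilde\Gamma\|\leq Ce^{-m\rho}$. By (\ref{s5}), the matrix
$\tilde g:=\tilde\Gamma g'\tilde\Gamma$ satisfies
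$\|g-\tilde g\|\leq\La^Ce^{-3m\rho/4}$. This is at most $e^{-m\rho/2}$ if
$m\rho/\log\La$ is large enough. $\Box$

\begin{lem}
\label{oneside}
Let $U\in\Hc_{n,L}(A)$ take values in $G_\C$. Then there is $R\in\A_{Cn}$ with
values in $G_\C$ such that $\|U-R\|\leq e^{-2L}$.
\end{lem}

\textbf{Proof.}
We prove this with the error $e^{-KL}$ for any fixed $K$, allowing the degree
constant to depend on $K$.

Let $G$ be simply connected. Apply Theorem \ref{factor} with $\rho=L/(2An)$ and
$\La=e^{AL}$. Take $m=C_1n$, so that $m\rho=C_1L/(2A)$. In (\ref{prod}) replace
$u_{\alpha}$ and $\varphi$ by $V_mu_{\alpha}$ and $V_m\varphi$, and replace
$g_i$ by the matrices $\tilde g_i$ from Lemma \ref{sl2}. Call the result $R$.
The right-hand side of (\ref{prod}) is a fixed polynomial in quantities bounded
by $\La^C$. So $R\in\A_{Cm}$, $R$ has values in $G_\C$, and
$\|U-R\|\leq\La^Ce^{-m\rho/2}$ by Lemmas \ref{vp} and \ref{sl2}. Here $C$ does
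not depend on $C_1$. For large $C_1$ the error is at most $e^{-KL}$.

In the general case let $p:\tilde G\to G$ be the universal covering, with
$\tilde G$ realized as a group of real orthogonal matrices. It extends to a
finite covering $\tilde G_\C\to G_\C$ given by polynomials. By Proposition
\ref{alg}(c), $|\tilde g|\leq C(1+|p(\tilde g)|)^C$ on $\tilde G_\C$. Represent
each element of the finite group $\pi_1(G_\C)=\pi_1(G)$ by a fixed homomorphism
of the circle into $G$. Let $\chi$ be the one homotopic to $U|_{\R}$. Then
$\chi^{\pm1}\in\T_C(G)$, and by (\ref{growth}) these loops are bounded by
$e^{CL}$ in our strip. So $\chi^{-1}U$ lifts to a map $\tilde U\in\Hc(C)$ with
values in $\tilde G_\C$. Approximate $\tilde U$ by $\tilde R$ as above, with a
sufficiently large $K$, and put $R:=\chi\,p(\tilde R)$. $\Box$

The next lemma provides the factorization (\ref{iwa}). For smooth data it goes
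back to \cite{PS} and \cite{D1}. We need it for measurable data.

\begin{lem}
\label{spec}
Let $H\subset O(D)$ be a compact group, $\Omega$ the unit disc or a horizontal
strip, and $b:\partial\Omega\to H_\C$ a bounded measurable map. There is a
bounded holomorphic map $\Phi:\Omega\to H_\C$ such that $b\Phi^{-1}\in H$
almost everywhere. It is unique up to a constant left factor from $H$.
\end{lem}

\textbf{Proof.}
Let $\Phi_0$ be given by Proposition \ref{wm}. Then $k:=\Phi_0b^{-1}$ is
unitary almost everywhere. Let $p$ be a real-valued polynomial function on
$U(D)$ that is invariant under right multiplication by $H$. As
$\bar g=(g^{-1})^T$ on $U(D)$, it extends to $GL_D(\C)$ as a polynomial in the
entries of $g$ and $g^{-1}$. The extension is right invariant under $H_\C$. So
the bounded holomorphic function $p(\Phi_0)$ has the real boundary values
$p(k)$, and is therefore constant.

Countably many such $p$ separate the points of $U(D)/H$. Hence $k\in k_0H$
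almost everywhere for a constant $k_0$, and $\Phi:=k_0^{-1}\Phi_0$ satisfies
$b\Phi^{-1}\in H$. The equations of $H_\C$ hold for the boundary values of
$\Phi$, so they hold in $\Omega$. If $\Phi_1$ is another solution, then
$\Phi_1\Phi^{-1}$ is bounded and holomorphic, and its boundary values lie in
$H$. They are real, so this function is constant. $\Box$

\begin{lem}
\label{half}
Let $M=G$. There is $\ve_1>0$ with the following property. If $n\geq1$,
$P\in\T_n$ is real and $\Delta(P)\leq\ve$, where $0<\ve\leq\ve_1$, then there
are $Q\in\T_{Cn}(G)$ and a real $P_1\in\T_{\lfloor n/2\rfloor}$ such that
$$
\Delta(P_1)\leq\ve/2,\qquad \|P-QP_1\|\leq C\ve.
$$
\end{lem}

\textbf{Proof.}
Put $L:=\log(1/\ve)$. Lemma \ref{proj} gives $U\in\Hc(A)$ with values in $G_\C$
such that $U(\R)\subset G$ and $\|P-U\|\leq C\ve$. Lemma \ref{oneside} gives
$R\in\A_{Cn}$ with $\|U-R\|\leq\ve^2$. Apply Lemma \ref{spec} in the unit disc
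with $H=G$ and $b=R$. The function $Q:=R\Phi^{-1}$ belongs to $\A_{Cn}$, so it
has no frequencies below $-Cn$. Its values lie in $G$ and are thus real, so it
has no frequencies above $Cn$. Therefore $Q\in\T_{Cn}(G)$.

The loop $S:=Q^{-1}U$ has values in $G$, and $\|S-\Phi\|\leq\ve^2$. The
function $\Phi$ has no negative frequencies, so (\ref{norms}) gives
$\|W_m^-S\|\leq\frac32\ve^2$. Since $S$ is real, $W_m^+S=\overline{W_m^-S}$.
Thus
\begin{equation}
\label{h1}
\|V_{2m}S-V_mS\|\leq3\ve^2\qquad(m\geq1).
\end{equation}
For the same reason $V_1S$ differs from the mean value of $S$ by at most
$2\ve^2$. On the other hand, by (\ref{trunc}), $S$ is within $\ve^2$ of the
polynomial $Q^TV_{Cn}U$, whose degree is at most $C_2n$ for a constant $C_2$.
Hence
\begin{equation}
\label{h2}
\|S-V_mS\|\leq4\ve^2\qquad(m\geq C_2n).
\end{equation}
Let $P_1:=V_{\lfloor n/4\rfloor}S$ if $n\geq4$, and let $P_1$ be the mean value
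of $S$ if $n\leq3$. A bounded number of doublings leads from
$\max\{1,\lfloor n/4\rfloor\}$ beyond $C_2n$. So (\ref{h1}) and (\ref{h2}) give
$\|S-P_1\|\leq C\ve^2$, which is at most $\ve/2$ when $\ve_1$ is small. Both
required inequalities follow. $\Box$

\begin{teo}
\label{group}
Statement 2 of Theorem \ref{main} holds for $M=G$.
\end{teo}

\textbf{Proof.}
Put $\ve:=\Delta(P)$. If $\ve=0$, take $Q=P$. If $\ve>\ve_1$, take for $Q$ the
identity matrix. Otherwise apply Lemma \ref{half} repeatedly, starting from
$P_0:=P$. We get polynomials $P_j$ and $G$-valued polynomials $Q_{j+1}$ with
$$
\deg P_j\leq2^{-j}n,\qquad \Delta(P_j)\leq2^{-j}\ve,
$$
$$
\deg Q_{j+1}\leq2^{-j}Cn,\qquad \|P_j-Q_{j+1}P_{j+1}\|\leq2^{-j}C\ve.
$$
We stop at a constant polynomial $P_k$ and choose a nearest point $g\in G$ to
it. The product $Q:=Q_1\cdots Q_kg$ belongs to $\T_{2Cn}(G)$. Multiplication by
orthogonal matrices preserves norms, so $\|P-Q\|\leq(2C+1)\ve$. $\Box$

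\section{Stability for the homogeneous manifolds}
\label{orbits}

\begin{lem}
\label{lift}
Let $u\in\Hc_{n,L}(A)$ take values in $M_\C$, and let $u(\R)\subset M$. Then
$u=gu_0$ on $\R$, where $g\in\Hc_{n,L}(C)$, $g(\R)\subset G$ and
$u_0\in\T_C(M)$.
\end{lem}

\textbf{Proof.}
Let $H$ be the stabilizer of $v$ in $G$. Choose an $H$-invariant complement to
the Lie algebra of $H$ in that of $G$. Its left translates define a connection
on the principal bundle $G\to M$ and, after complexification, a holomorphic
connection on $G_\C\to M_\C$. The strip is simply connected and has complex
dimension one. So $u$ has a holomorphic horizontal lift $U_0$ with
$U_0(0)\in G$. It satisfies
$$
U_0v=u,\qquad U_0(\R)\subset G,\qquad U_0(t+2\pi)=U_0(t)h
$$
with a constant $h\in H$. Put $\rho:=L/(2An)$ and $\Omega:=\{0<y<\rho\}$. The
map $U_0$ is bounded in $\overline\Omega$, but the bound may be too large, so
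we change the lift.

By (\ref{sect}) and the existence of local sections of the orbit map, on the
line $y=\rho$ there is a periodic piecewise continuous map $U_1$ with values in
$G_\C$ such that $U_1v=u$ and $|U_1|\leq e^{CL}$. Put $b:=U_1^{-1}U_0$ on this
line and $b:=1$ on $\R$. Then $b$ is bounded and has values in $H_\C$. Let
$\Phi$ be given by Lemma \ref{spec}, and put $U:=U_0\Phi^{-1}$. This map is
bounded and holomorphic in $\Omega$, and $Uv=u$. Its boundary values lie in $G$
on $\R$ and in $U_1(t)H$ on the upper line. Hence $|U|\leq e^{CL}$ in $\Omega$.
By the reflection principle, $U$ extends to the strip $|y|<\rho$ with the same
bound.

The map $\Phi(t+2\pi)h^{-1}$ solves the same factorization problem as
$\Phi(t)$. By uniqueness, $U(t+2\pi)=U(t)h_1$ with a constant $h_1\in H$. Since
$G$ is compact and connected, $h_1=e^{2\pi X}$ for an element $X$ of its Lie
algebra with $|X|\leq C$. Put
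$$
g(t):=U(t)e^{-tX},\qquad u_0(t):=e^{tX}v.
$$
Both functions are periodic, and $gu_0=u$. We have
$|e^{-tX}|\leq e^{C|y|}\leq e^{CL}$, so $g\in\Hc(C)$. The frequencies of $u_0$
do not exceed $|X|$ in modulus. $\Box$

\textbf{Proof of Theorem \ref{semi}.}
Let $P\in\T_n(\R^D)$ and $\ve:=\Delta(P)$. The cases $n=0$ and $\ve=0$ are
trivial, and for $\ve>\ve_0$ we may take $Q=v$. Otherwise let $u$ be given by
Lemma \ref{proj}, and write $u=gu_0$ by Lemma \ref{lift}. By (\ref{trunc}), $g$
is within $\ve$ of a real polynomial of degree $Cn$. Applying Theorem
\ref{group} to this polynomial, we find $Q_0\in\T_{Cn}(G)$ with
$\|g-Q_0\|\leq C\ve$. Then $Q:=Q_0u_0\in\T_{Cn}(M)$ and $\|P-Q\|\leq C\ve$.
$\Box$

\begin{z}
{\rm Let $\pi_1(M)$ be finite. Inequality (\ref{leb}) and the Jackson--Stechkin
theorem give $E_n(f,M)\leq C(M,k)\,\omega_k(f,1/n)$ for the modulus of
smoothness of any order $k$. So the rate on the classes considered in
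\cite{OS1}, \cite{OS2}, \cite{S} is $O(n^{-\alpha})$ for all $\alpha>0$.}
\end{z}

\section{Estimates for filter banks, evolutions and entire functions}
\label{appl}

The determinant of a paraunitary polynomial is a monomial. Let us show that,
apart from the lack of unitarity, this is the only obstacle to correcting a
filter bank. For a complex $N\times N$ polynomial $P$ put
$$
\delta(P):=\|P^*P-I\|+\inf_{k\in\Z,\ |c|=1}\|\det P-cz^k\|.
$$

\begin{teo}
\label{bank}
For $N\geq2$ there is $C=C(N)$ such that for all $n$ and all $N\times N$
polynomials $P\in\T_n$ with $\delta(P)\leq1$
$$
C^{-1}\delta(P)\leq E_{Cn}(P,U(N))\leq C\delta(P).
$$
\end{teo}

\textbf{Proof.}
The functional $\delta$ is Lipschitz on bounded sets and vanishes on
paraunitary polynomials. This gives the lower bound. For the upper bound we may
assume $\delta(P)<1/2$. Then the infimum is attained with $|k|\leq Nn$, because
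$\det P\in\T_{Nn}$. Divide the first row of $P$ by $cz^k$. The new polynomial
has degree at most $(N+1)n$, and its defect with respect to $SU(N)$ is at most
$C\delta(P)$. Apply Theorem \ref{main} to it, and multiply the first row of the
result by $cz^k$. $\Box$

\begin{z}
{\rm Suppose that a mask $m\in\T_n$ satisfies
$\bigl||m(x)|^2+|m(x+\pi)|^2-1\bigr|\leq\ve$. Apply Theorem \ref{main} with
$M=S^3$ to its polyphase vector. We get an exactly orthogonal mask
$\tilde m\in\T_{Cn}$ with $\|m-\tilde m\|\leq C\ve$, where $C$ is absolute. If
$m(0)=1$ and $m(\pi)=0$, a constant rotation of size $O(\ve)$ restores these
values. Here and in Theorem \ref{bank} the corrected filters may have complex
coefficients.}
\end{z}

Next let $K(s,x)$, $0\leq s\leq T$, be a traceless Hermitian $N\times N$
matrix, measurable in $s$, with $K(s,\cdot)\in\T_1$ and $|K|\leq1$. It is the
symbol of a time-dependent, translation-invariant nearest-neighbour Hamiltonian
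on $\ell^2(\Z,\C^N)$. Define the evolution by $\partial_sU_s=-iK(s,\cdot)U_s$,
$U_0=I$.

\begin{teo}
\label{evol}
There is $C=C(N)$ such that $E_{Cn}(U_T,SU(N))\leq C(eT/n)^n$ for $n\geq T>0$.
So the accuracy $\ve\leq1/2$ is attained by an exactly unitary,
translation-invariant operator on the same space with range
$O(T+\log(1/\ve))$.
\end{teo}

\textbf{Proof.}
The $k$th term of the Dyson series of $U_T$ belongs to $\T_k$ and has norm at
most $T^k/k!$. Hence
$$
E_n(U_T)\leq\sum_{k>n}\frac{T^k}{k!}\leq
\Bigl(\frac Tn\Bigr)^n\sum_{k>n}\frac{n^k}{k!}\leq\Bigl(\frac{eT}n\Bigr)^n.
$$
It remains to use (\ref{leb}). $\Box$

Since the constants do not depend on the degree, periodicity can be dropped.

\begin{teo}
\label{entire}
Let $M$ be a homogeneous manifold with a finite fundamental group. Let
$P:\R\to\R^D$ be bounded and extend to an entire function of exponential type
at most $\sigma>0$. Then there is an entire function $Q$ of exponential type at
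most $C\sigma$ such that $Q(\R)\subset M$ and $\|P-Q\|\leq C\Delta(P)$, where
$C=C(M)$.
\end{teo}

\textbf{Proof.}
The periodic function $f_T(t):=P(T\sin t)$ is bounded by $\|P\|e^{2\sigma T}$
for $|y|<1$. Put $m:=\lceil3\sigma T\rceil$. By Lemma \ref{vp},
$\|f_T-V_mf_T\|\to0$ as $T\to\infty$. Theorem \ref{main} gives
$Q_T\in\T_{Cm}(M)$ with $\|f_T-Q_T\|\leq C\Delta(P)+o(1)$. By (\ref{growth}),
$|Q_T(t/T)|\leq|v|e^{C\sigma|y|}$ for large $T$. So along some sequence
$T\to\infty$ these functions converge locally uniformly to an entire function
$Q$ with the same bound, and $Q(\R)\subset M$. Since $f_T(x/T)\to P(x)$, we get
$\|P-Q\|\leq C\Delta(P)$. $\Box$

\end{document}
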